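\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{Rotational chaos without periodic orbits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

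\begin{document}
\maketitle

\begin{abstract}
A homeomorphism of the two-torus whose rotation set has non-empty interior is
chaotic. The standard proofs of this fact pass through periodic orbits or
through Brouwer theory, and neither is available once the map is driven by a
quasiperiodic or random signal.

We show that the conclusion holds under arbitrary ergodic forcing. If the
rotation set of a forced torus homeomorphism with integrable displacement has
non-empty interior, then each interior vector is realised by an ergodic measure
of positive fibre entropy. This extends the theorems of Llibre--MacKay and
Misiurewicz--Ziemian. In the same generality we prove a version of the bounded
deviation theorem of Le Calvez and Tal, the analogue of Boyland's conjecture,
and an approximation of the rotation set by rotation sets of finite
compositions. All of this is derived from a crossing theorem for arcs under a
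sequence of homeomorphisms, whose proof uses only elementary plane topology.
\end{abstract}

\section{Introduction}

Let $\cH$ be the group of homeomorphisms of $\R^2$ that commute with all integer
translations. Its elements are the lifts of the homeomorphisms of
$\T^2=\R^2/\Z^2$ homotopic to the identity. For $G\in\cH$ we write
\[
D(G)\ :=\ \{G(z)-z\mid z\in\R^2\}\quad\text{and}\quad
\|G\|\ :=\ \max_{z\in\R^2}|G(z)-z|\ .
\]
The sets $D(G^n)/n$ converge to a compact convex set $\rho(G)$, the
\emph{rotation set} of Misiurewicz and Ziemian \cite{MZ1}. The theory is most
complete when $\rho(G)$ has non-empty interior. Interior vectors are then
realised by ergodic measures \cite{MZ2}, and by periodic orbits if they are
rational \cite{Fr}. The topological entropy is positive, by a theorem of Llibre
and MacKay \cite{LM}. Moreover, $D(G^n)$ stays within bounded distance of
$n\rho(G)$, and for an area-preserving map the mean rotation vector is an
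interior point, as Boyland had conjectured. The last two statements were proved
by Addas-Zanata \cite{AZ} for $C^{1+\eps}$-diffeomorphisms and by Le Calvez and
Tal \cite{LT} for homeomorphisms.

The problem we consider is whether these results persist when the map changes
with time. Let $\sigma$ be an ergodic automorphism of a Lebesgue probability
space $(\Omega,\cF,\PP)$. By a \emph{forced torus homeomorphism} we mean a
measurable map $F:\Omega\to\cH$, $\omega\mapsto F_\omega$, with
\begin{equation}\label{e.int}
\int_\Omega\|F_\omega\|\,d\PP(\omega)\ <\ \infty\ .
\end{equation}
We let $F^n_\omega=F_{\sigma^{n-1}\omega}\circ\dots\circ F_\omega$ and
$F^{-n}_\omega=(F^n_{\sigma^{-n}\omega})^{-1}$. This setting includes
quasiperiodically forced maps as well as independent random compositions.

For maps of the circle, rotation theory under forcing is well developed. Forced
circle homeomorphisms have a unique rotation number \cite{He,LL}. For degree one
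endomorphisms, rotation intervals and their relation to entropy were studied by
Glendinning, J\"ager and Stark \cite{GJS} over uniquely ergodic bases, and Li,
Lloyd and Roma\~na \cite{LLR} recently showed that a non-degenerate interval
implies positive entropy over any ergodic base. These works rely on monotone maps
and hence on the order of the real line. The extension of the two-dimensional
theory was proposed by Freijo and Tal \cite{FT}, who obtain results on
connectedness, upper semi-continuity and irrotational cocycles. To our knowledge,
none of the above consequences of a non-empty interior was known for forced
systems, even for smooth maps over an irrational rotation. The difficulty is that
the proofs rest on Nielsen--Thurston theory or Brouwer theory, both of which
concern a single map. Over an aperiodic base there are no periodic orbits at all.

In order to state our results, denote by $f_\omega$ the torus map induced by
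$F_\omega$ and let
\[
\Theta(\omega,z)=(\sigma\omega,f_\omega(z))\quad\text{and}\quad
\varphi(\omega,z)=F_\omega(z)-z\qquad\text{on }\Omega\times\T^2\ .
\]
Let $\cM$ be the set of $\Theta$-invariant probability measures with marginal
$\PP$. As in \cite{FT}, the rotation vector of $\mu\in\cM$ and the rotation set
of $F$ are
\[
\rho(\mu)\ :=\ \int\varphi\,d\mu\quad\text{and}\quad
\rho(F)\ :=\ \{\rho(\mu)\mid\mu\in\cM\}\ .
\]
A routine argument shows that this set describes the displacement along typical
realisations of the forcing.

\begin{prop}\label{p.shape}
The set $\rho(F)$ is compact and convex, and $D(F^n_\omega)/n\to\rho(F)$ in the
Hausdorff distance for $\PP$-a.e.\ $\omega$.
\end{prop}

The \emph{fibre entropy} of $\mu\in\cM$ is
\[
h_\mu\ :=\ \sup_{\cQ}\ \lim_{n\to\infty}\frac1n\,
H_\mu\Big(\bigvee_{i=0}^{n-1}\Theta^{-i}\cQ\ \Big|\ \cF\Big)\ ,
\]
where $\cQ$ ranges over the finite Borel partitions of $\T^2$. Thus the entropy
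of the forcing is not counted. By the variational principle \cite{Bo}, the
\emph{fibre topological entropy} equals $\sup_{\mu\in\cM}h_\mu$. Our main result
is the following.

\begin{thm}\label{t.main}
Let $F$ be a forced torus homeomorphism and $v\in\inte(\rho(F))$. Then there
exists an ergodic measure $\mu\in\cM$ with $\rho(\mu)=v$ and $h_\mu>0$. Further,
$\mu$ can be chosen such that
\begin{equation}\label{e.cobound}
\varphi\ =\ v+\Phi\circ\Theta-\Phi\qquad\mu\text{-a.e.}
\end{equation}
for some measurable function $\Phi:\Omega\times\T^2\to\R^2$.
\end{thm}

We stress that no independence, smallness or smoothness is assumed.

\begin{cor}\label{c.main}
\begin{enumerate}
\item[(a)] If the fibre topological entropy of a forced torus homeomorphism is
zero, then its rotation set is a point or a line segment.
\item[(b)] Suppose that a homeomorphism of $\T^d\times\T^2$ is homotopic to the
identity and has the form $(\theta,z)\mapsto(\theta+\alpha,f_\theta(z))$, where
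$\theta\mapsto\theta+\alpha$ is minimal. If the rotation vectors of its invariant
measures do not all lie on one line, then its topological entropy is positive.
\end{enumerate}
\end{cor}

\begin{rem}
Equation \eqref{e.cobound} takes the place of Franks' periodic orbits. If $v=0$,
then $\Phi(\omega,z)-z\bmod\Z^2$ is invariant and hence constant, so we may
assume that $\Phi(\omega,z)$ is a lift of $z$. Then $\mu$ lifts to an invariant
probability measure on $\Omega\times\R^2$. For a single homeomorphism, Brouwer's
theorem shows that such a measure exists if and only if the lift has a fixed
point.
\end{rem}

Under forcing, $D(F^n_\omega)$ need not stay close to $n\rho(F)$, since the
forcing has fluctuations of its own. The next result says that, up to an error
which is bounded in distribution, these fluctuations are given by Birkhoff sums
over the base.

\begin{thm}\label{t.dev}
Let $F$ be a forced torus homeomorphism with $\inte(\rho(F))\neq\emptyset$.
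\begin{enumerate}
\item[(a)] There is a measurable function $C:\Omega\to[0,\infty)$ with the
following property. For every unit vector $u$ there exists $\beta_u\in L^1(\PP)$,
with integral $\max_{v\in\rho(F)}\langle v,u\rangle$, such that for a.e.\
$\omega$ and all $n\geq0$
\[
0\ \leq\ \max_{z\in\R^2}\langle F^n_\omega(z)-z,u\rangle
-\sum_{i=0}^{n-1}\beta_u(\sigma^i\omega)\ \leq\ C(\sigma^n\omega)\ .
\]
\item[(b)] If almost all fibre measures $\mu_\omega$ of $\mu\in\cM$ have full
support, then $\rho(\mu)\in\inte(\rho(F))$. In particular, this holds for
$\mu=\PP\times\mathrm{Leb}$ when the maps $f_\omega$ preserve area.
\end{enumerate}
\end{thm}

When $\Omega$ is a single point, these are the two theorems of Le Calvez and Tal
mentioned above. Finally, Freijo and Tal ask in \cite[Section 3]{FT} whether the
rotation vectors of a locally constant cocycle over a full shift can always be
approximated by those of periodic words. A simple example in
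Section~\ref{s.examples} shows that this fails in general. However, it is true
over every ergodic base measure whose rotation set has interior.

\begin{thm}\label{t.per}
Let $F$ be a forced torus homeomorphism with $\inte(\rho(F))\neq\emptyset$. Then
for a.e.\ $\omega$ there are $n_j\nearrow\infty$ such that the rotation sets of
the single homeomorphisms $G_j=F^{n_j}_\omega$ satisfy $\rho(G_j)/n_j\to\rho(F)$
in the Hausdorff distance.
\end{thm}

All three theorems follow from a statement about individual sequences in $\cH$,
Theorem~\ref{t.cross}. Roughly speaking, it says that if the displacement sets
grow linearly in two dimensions, then a large arc which was small in the past
meets, on the torus, every large arc which will be small in the future. Such arcs
play the role of the unstable and stable manifolds in \cite{AZ}. The statement
is close in spirit to the relation between rotation sets and hyperbolicity in the
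fine curve graph \cite{BHMMW,HL}, although we use no results from that theory.

Section~\ref{s.basic} provides four lemmas on arcs and their integer translates.
In Section~\ref{s.cross} we combine them to prove the crossing theorem. Ergodic
theory enters only in Section~\ref{s.proofs}, where the results stated above are
deduced. Section~\ref{s.examples} discusses the hypotheses by means of examples.

\section{Some basic results on arcs and their translates}\label{s.basic}

\noindent\emph{Notation.} By $B_r(X)$ we denote the closed $r$-neighbourhood of a
point or set $X$, and by $d_H$ the Hausdorff distance. For a bounded set
$X\subseteq\R^2$ and a unit vector $u$ let
\[
w_u(X)=\sup_{z,z'\in X}\langle z-z',u\rangle\quad\text{and}\quad
w(X)=\min_{|u|=1}w_u(X)\ .
\]
For $G\in\cH$ we write $w(G)=w(D(G))$. Note that $D(G^{-1})=-D(G)$ and that $G$
changes distances by at most $2\|G\|$. Further, both $D(G\circ G')$ and
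$D(G'\circ G)$ are within Hausdorff distance $\|G'\|$ of $D(G)$.

An \emph{arc} is a homeomorphic image of $[0,1]$ in $\R^2$. If $A$ is an arc,
$x\in A$ and $0<r\leq\diam A$, then $A$ has a subarc of diameter $r$ containing
$x$. We call a set $X$ \emph{essential} if it meets $X+k$ for some
$k\in\Z^2\setminus\{0\}$. Two arcs $A$ and $B$ are \emph{linked} if $A$ meets
$B+k$ for at least two different $k\in\Z^2$. For any such $k$ the set
$A\cup(B+k)$ is then connected and essential. An arc is linked with itself if and
only if it is essential. Both notions are invariant under $\cH$.

\medskip\noindent\emph{Barriers.} The first two lemmas express that orbits cannot
overtake a long connected set. They are quantitative, one-step forms of an
argument used for the iterates of a single map in \cite[Section 3]{Ja}.

\begin{lem}\label{l.barrier}
Let $G\in\cH$. Suppose $X$ is compact and connected and meets $X+k$, where
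$k\in\Z^2\setminus\{0\}$. If $u$ is a unit vector orthogonal to $k$, then
\[
w(G)\ \leq\ w_u(X)+w_u(G(X))+2\ .
\]
In particular, if the arcs $A$ and $B$ are linked and $A,B,G(A),G(B)$ all have
diameter at most $r$, then $w(G)\leq4r+2$.
\end{lem}

\begin{proof}
Let $[a,b]$ and $[a',b']$ be the images of $X$ and $G(X)$ under
$\langle\cdot,u\rangle$, and let $\Gamma=\bigcup_{j\in\Z}(X+jk)$. The set
$G(\Gamma)$ is closed, connected and invariant under translation by $k$, so it
separates the half-planes $\{\langle\cdot,u\rangle<a'\}$ and
$\{\langle\cdot,u\rangle>b'\}$.

Every point has an integer translate $z$ with $\langle z,u\rangle\in(b,b+1]$. The
ray $z+[0,\infty)u$ misses $\Gamma$. Its image therefore misses $G(\Gamma)$, and
it enters the second half-plane. Hence $\langle G(z),u\rangle\geq a'$ and
$\langle G(z)-z,u\rangle\geq a'-b-1$. By periodicity the last inequality holds
for all $z\in\R^2$. In the same way $\langle G(z)-z,u\rangle\leq b'-a+1$.
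\end{proof}

Given a path $\gamma:[0,1]\to\R^2$ and a point $z$ not on it, let
$\vartheta(z,\gamma)$ be the net change of the argument of $\gamma(t)-z$.

\begin{lem}\label{l.thin}
Let $G\in\cH$ and $r\geq1$. Let $\gamma$ be a path which starts at $p$ and
contains a point at distance at least $50(\|G\|+r)$ from $p$. Suppose that
$\gamma$ lies within distance $r$ of a line through $p$, and that $G\circ\gamma$
lies within distance $r$ of a line through $G(p)$. Then $w(G)\leq16r$.
\end{lem}

\begin{proof}
We stop $\gamma$ at its first point $x$ at distance $\ell=50(\|G\|+r)$ from $p$.
Then $\gamma$ lies in $B_\ell(p)$, the path $G\circ\gamma$ lies in
$B_{\ell+2\|G\|}(G(p))$, and $|G(x)-G(p)|\geq\ell-2\|G\|$. So each of the two
paths stays within twice the length of its chord from its starting point. The
sine of the angle between the chord and the given line is at most $r$ divided by
the length of the chord. Consequently each path lies within $3r$ of the line
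through its endpoints. Let $u$ and $u'$ be the unit normals pointing to the left
of $[p,x]$ and $[G(p),G(x)]$, and let $q=(p+x)/2$.

We identify $\R^2$ with $\mathbb{C}$ and consider the non-vanishing function
$(G(z')-G(z))/(z'-z)$ on the space of pairs $z\neq z'$. On the deformation
retract $W=\{|z'-z|\geq4\|G\|+1\}$ it takes values in $B_{1/2}(1)$. It therefore
has a continuous argument on the whole space, with absolute value at most $\pi/6$
on $W$. It follows that
\begin{equation}\label{e.angle}
|\vartheta(G(z),G\circ\gamma)-\vartheta(z,\gamma)|\ \leq\ \pi/3
\qquad\text{for all }z\in B_{5r}(q)\text{ not on }\gamma\ .
\end{equation}

Every point has an integer translate $z$ with $|z-q-4ru|<r$. Then $\gamma$ lies
in a half-plane not containing $z$, so that
$\vartheta(z,\gamma)=\vartheta(z,[p,x])>\pi/2$. By \eqref{e.angle} we obtain
$\vartheta(G(z),G\circ\gamma)>0$. This angle would be negative if
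$\langle G(z)-G(p),u'\rangle<-3r$. As $|z-q|\leq5r$, we conclude that
\[
\langle G(z)-z,u'\rangle\ \geq\ \langle G(p)-q,u'\rangle-8r\ ,
\]
and by periodicity this holds for all $z$. Translates close to $q-4ru$ give the
upper bound $\langle G(p)-q,u'\rangle+8r$.
\end{proof}

\noindent\emph{Quasi-convexity.} The next statement is a variant of the lemma
behind the convexity of rotation sets in \cite{MZ1}; see also \cite{KT}. We give
a proof of the form we need.

\begin{lem}\label{l.convex}
If $X$ is path-connected and not essential, then $[x,x']\subseteq B_{\sqrt2}(X)$
for all $x,x'\in X$.
\end{lem}

\begin{proof}
We may assume that $X$ is compact. We first show that for any $x,x'\in X$ the
disk $B=B_{1/\sqrt2}((x+x')/2)$ meets $X$. Suppose it does not, and let $\gamma$
be a path in $X$ from $x$ to $x'$. As $B$ lies in the open disk with diameter
$[x,x']$, the continuous function $\vartheta(\cdot,\gamma)$ is non-zero modulo
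$2\pi$ on $B$. Hence it has constant sign there. Choose $k\in\Z^2$ with
$x+k\in B$. Then $k\neq0$ and $x'-k\in B$. The map
$(s,t)\mapsto\gamma(t)-\gamma(s)-k$ has no zero on the triangle
$0\leq s\leq t\leq1$ and is constant on the diagonal. Following the boundary of
the triangle gives
\[
\vartheta(x+k,\gamma)+\vartheta(x'-k,\gamma)\ =\ 0\ ,
\]
a contradiction.

Thus $g=\dist(\cdot,X)$ satisfies $g((z+z')/2)\leq(g(z)+g(z'))/2+1/\sqrt2$. Each
point of $[x,x']$ is the midpoint of an endpoint and another point of this
segment. The maximum $M$ of $g$ on $[x,x']$ therefore satisfies
$M\leq M/2+1/\sqrt2$.
\end{proof}

For $G\in\cH$ the set $X=G((0,1)^2)$ is not essential and $d_H(X,D(G))\leq\sqrt2$.
Two applications of the lemma give $\conv(X)\subseteq B_{2\sqrt2}(X)$, and hence
\begin{equation}\label{e.hull}
\conv(D(G))\ \subseteq\ B_6(D(G))\ .
\end{equation}

\noindent\emph{Nets.} Two linked pairs, one of which is small before and the
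other after a map of large width, cut the plane into pieces of controlled size.

\begin{lem}\label{l.net}
Let $r\geq1$ and $G\in\cH$ with $w(G)>8r$. Suppose that $(A_1,B_1)$ and
$(A_2,B_2)$ are pairs of linked arcs and that $A_1,B_1,G(A_2),G(B_2)$ have
diameter at most $r$. Then every arc of diameter at least $100(r+\|G\|)$ is
linked with one of $A_1,B_1,A_2,B_2$.
\end{lem}

\begin{proof}
All four arcs have diameter at most $d=r+2\|G\|$. After translating $B_1$ and
$B_2$, the sets $X=A_1\cup B_1$ and $Y=A_2\cup B_2$ are arcwise connected and
essential. Take an arc in $X$ whose endpoints differ by a non-zero integer
vector, and pass to a minimal subarc with this property. It projects to a simple
closed curve in $\T^2$ with primitive homology class $k$. The lifts of this curve
are disjoint lines $\Gamma_j=\Gamma_0+jk^*$, $j\in\Z$, where $(k,k^*)$ is a basis
of $\Z^2$. For a unit vector $u\perp k$ we have $w_u(\Gamma_j)\leq2r$ and
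$|\langle k^*,u\rangle|\leq1$. Moreover $|k|\leq2r$, and the subarc of $\Gamma_j$
between any point $z$ and $z+k$ has diameter at most $4r$.

Choose $k'\in\Z^2\setminus\{0\}$ such that $Y$ meets $Y+k'$. We claim that
$Y'=Y\cup(Y+k')$ meets two of the lines. Otherwise either $Y$ meets none of them,
or it meets exactly one and this line is invariant under $k'$. In both cases the
connected set $\bigcup_{i\in\Z}(Y+ik')$ lies between $\Gamma_{j-1}$ and
$\Gamma_{j+1}$ for some $j$. Hence $k'\perp u$ and $w_u(Y)\leq2r+2$. Now
Lemma~\ref{l.barrier} gives $w(G)\leq4r+4\leq8r$, contrary to our assumption.

So $Y'$ contains a cross-cut $\beta$ joining the two sides of the open strip
between two neighbouring lines, and $\diam\beta\leq4d$. Let $Z$ be a connected
set which misses all integer translates of $X\cup Y$. After a translation, $Z$
lies in this strip. Each arc $\beta_i=\beta+ik$ divides the strip into a right
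part, unbounded in direction $k$, and a left part. For some $i$ the set $Z$ lies
to the right of $\beta_i$ and to the left of $\beta_{i+1}$. The intersection of
these two parts is bounded. Its boundary is contained in the union of $\beta_i$,
$\beta_{i+1}$ and the two subarcs of the lines which join their endpoints, and
hence in $B_{4r}(\beta_i)$. Therefore $\diam Z\leq4d+8r\leq12d$.

Finally, let $A$ be an arc of diameter $L$ which is linked with none of the four
arcs. Then $A$ meets at most four of their translates. Project orthogonally onto
a line such that the image of $A$ has length $L$. After removing the images of
these translates, an open interval of length at least $(L-4d)/5$ remains. Each of
its compact subintervals is the image of a subarc of $A$, and the previous
paragraph applies to this subarc. So $(L-4d)/5\leq12d$. More precisely, the
previous paragraph gives $(L-4d)/5\leq4d+8r$, that is,
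$L\leq24d+40r=64r+48\|G\|<100(r+\|G\|)$.
\end{proof}

\section{A crossing theorem on the universal cover}\label{s.cross}

In this section we fix a compact convex set $K\subseteq\R^2$ with non-empty
interior and let
\[
w_0=w(K)>0\ ,\qquad\eta=w_0/20\ ,\qquad\lambda=\max_{v\in K}|v|\ .
\]
The constants $c_0,c_1,\dots$ and $\delta$ below depend only on $K$.

Let $(F_t)_{t\in\Z}$ be a sequence in $\cH$. For $s\leq t$ we write
$F_{s,t}=F_{t-1}\circ\dots\circ F_s$ and $F_{t,s}=F_{s,t}^{-1}$. All times are
integers. Points and sets are followed along the sequence by means of the
notation
\[
z_t=F_{0,t}(z)\ ,\qquad X_t=F_{0,t}(X)\ ,\qquad|X|_t=\diam X_t\ .
\]
Since being linked is invariant under $\cH$, it can be checked at any time, and
we are free to shift the origin of time.

Given $e\geq1$, we call the sequence \emph{$e$-linear} on an interval $I$ if
\[
d_H\big(D(F_{s,t}),(t-s)K\big)\ \leq\ e\qquad\text{for all }s\leq t\text{ in }I\ .
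\]
In this case, for all $s,t\in I$,
\begin{equation}\label{e.width}
w(F_{s,t})\geq w_0|t-s|-2e\quad\text{and}\quad\|F_{s,t}\|\leq\lambda|t-s|+e\ .
\end{equation}
For $c\geq1$ we put $\tau(c)=\lceil(c+3)e/w_0\rceil$ and
$M(c)=\lambda((c+3)/w_0+1)+1$. Then $\tau(c)/e$ is bounded in terms of $c$ and
$K$, and
\begin{equation}\label{e.tau}
w(F_{s,t})>ce\quad\text{and}\quad\|F_{s,t}\|\leq M(c)e
\qquad\text{if }s,t\in I,\ |t-s|=\tau(c)\ .
\end{equation}

The argument has three stages. We first construct one linked pair of arcs, of
which one is small in the past and the other in the future. Then we show that all
such pairs are linked, provided that their size is comparable to the time span
considered. Lastly, we remove this restriction by an induction over scales.

The first stage is the main one. The two rays in its proof are finite-time
analogues of the sets of orbits confined to a half-plane which appear, for
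instance, in \cite{KT}.

\begin{lem}\label{l.pair}
There exists $c_0\geq1$ with the following property. If the sequence is
$e$-linear on $[-m,n]$ and $-m+c_0e\leq t\leq n-c_0e$, then there are linked arcs
$a$ and $b$ with
\[
|a|_{-m},\ |a|_t,\ |b|_t,\ |b|_n\ \leq\ c_0e\ .
\]
\end{lem}

\begin{proof}
We may assume that the given time is $0$, and use $t$ as a variable again. Let
\[
c_1=50(M(208)+13)\ ,\quad c_2=3c_1+5\ ,\quad c_3=50(M(64c_2)+4c_2)\ ,
\]
and $\tau_1=\tau(208)$, $\tau_2=\tau(64c_2)$, $R=c_3e$. Choose $c_0\geq2c_3$ such
that $c_0e\geq\tau_1+\tau_2+\tau(4c_3+2)$ for all $e\geq1$.

\emph{Step 1: Two rays attached to a fast orbit.} Let $\pi_2$ be the second
coordinate and $\kappa=\max\pi_2(K)$. By $e$-linearity there is a point $p$ with
$\pi_2(p_n-p_{-m})\geq(m+n)\kappa-e$. For $t\in[-m,n]$ we define the height of a
point $z$ at time $t$ by
\[
y_t(z)\ =\ \pi_2(z_t-p_{-m})-(t+m)\kappa\ .
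\]
Then $y_{-m}(p)=0$, $y_n(p)\geq-e$ and
\begin{equation}\label{e.height}
y_t(z)\ \leq\ y_s(z)+e\qquad\text{for all }z\text{ and all }s\leq t\ .
\end{equation}
Define $U$ and $S$ by requiring that $U_{-m}$ is the vertical ray going down from
$p_{-m}$ and $S_n$ is the vertical ray going up from $p_n$. By \eqref{e.height},
for all $t\in[-m,n]$,
\begin{equation}\label{e.sides}
y_t\leq2e\ \text{ on }U\ ,\qquad y_t\geq-2e\ \text{ on }S\ ,\qquad
|y_t(p)|\leq2e\ .
\end{equation}
Moreover $y_t$ tends to $-\infty$ along $U$ and to $+\infty$ along $S$.

\emph{Step 2: The rays leave the height of $p$ before they travel far.} For
$t\in\{0,\tau_2\}$ let $U^t$ be the arc of $U$ from $p$ to the first point with
$y_t=-10e$. Likewise, let $S^t$ be the arc of $S$ from $p$ to the first point
with $y_t=10e$. We claim that
\begin{equation}\label{e.tips}
|z_t-p_t|\ \leq\ c_1e\qquad\text{for all }z\in U^t\cup S^t\ .
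\end{equation}
By \eqref{e.height} and \eqref{e.sides}, both $y_t$ and $y_{t-\tau_1}$ take
values in $[-11e,2e]$ on $U^t$. So at both of these times the arc lies within
$13e$ of the horizontal line through its starting point. As
$w(F_{t,t-\tau_1})>16\cdot13e$, Lemma~\ref{l.thin} yields \eqref{e.tips} for
$U^t$. For $S^t$ we use the times $t$ and $t+\tau_1$, at which the heights lie in
$[-2e,11e]$.

Now let $a\subseteq U$ and $b\subseteq S$ be the arcs from $p$ to the first
points $x\in U$ and $x'\in S$ at distance $R$ from $p$. The map $F_{0,\tau_2}$
changes distances by at most $R/25$. Hence, for $t\in\{0,\tau_2\}$,
\begin{equation}\label{e.R}
a_t\cup b_t\subseteq B_{1.04R}(p_t)\quad\text{and}\quad
|x_t-p_t|,\ |x'_t-p_t|\geq0.96R\ .
\end{equation}
Since $c_1e\leq c_2e\leq R/200$, it follows from \eqref{e.tips} that
$U^t\subseteq a$ and $S^t\subseteq b$.

\emph{Step 3: The set $a\cup b$ is essential.} Suppose it is not, and fix
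$t\in\{0,\tau_2\}$. Let $z\in b$ with $y_t(z)\leq2e$, and let $q$ be the endpoint
of $U^t$ other than $p$. The midpoint of $z_t$ and $q_t$ has height at most
$-4e$, so its distance to $b_t$ is at least $2e>\sqrt2$. By Lemma~\ref{l.convex},
applied to $(U^t\cup b)_t$, this midpoint lies within $\sqrt2$ of $(U^t)_t$. Thus
\eqref{e.tips} gives $|z_t-p_t|\leq2(c_1e+\sqrt2)+c_1e$. The same argument
applies with $a$ and $S^t$, and we obtain
\begin{equation}\label{e.waist}
|z_t-p_t|\leq(3c_1+3)e\qquad\text{if }z\in b,\ y_t(z)\leq2e\quad
\text{or}\quad z\in a,\ y_t(z)\geq-2e\ .
\end{equation}
In particular $y_t(x')>2e$.

Let $L$ be the line through $p_t$ and $x'_t$. We claim that
$a_t\subseteq B_{4c_2e}(L)$. By \eqref{e.waist} it suffices to consider $z\in a$
with $y_t(z)<-2e$. Then the segment $[z_t,x'_t]$ contains a point $\zeta$ of
height $0$. By Lemma~\ref{l.convex} there is a point of $a_t\cup b_t$ within
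$\sqrt2$ of $\zeta$, and \eqref{e.waist} applies to it. So
$|\zeta-p_t|\leq c_2e$, and by \eqref{e.R}
\[
\dist(z_t,L)\ =\ \dist(\zeta,L)\,\frac{|z_t-x'_t|}{|\zeta-x'_t|}
\ \leq\ c_2e\,\frac{2.08R}{0.95R}\ \leq\ 4c_2e\ .
\]
This holds for both $t=0$ and $t=\tau_2$. By the choice of $R$,
Lemma~\ref{l.thin} applies to the arc $a$ with $r=4c_2e$ and gives
$w(F_{0,\tau_2})\leq64c_2e$. This contradicts \eqref{e.tau}.

\emph{Step 4: Conclusion.} We have $|a|_0,|b|_0\leq2R$, and $|y_0|\leq R+2e$ on
$a\cup b$. The sets $a_{-m}$ and $b_n$ are vertical segments, and by
\eqref{e.height} their lengths are at most $R+4e\leq2R$. As
$m,n\geq\tau(4c_3+2)$, both $w(F_{0,-m})$ and $w(F_{0,n})$ exceed $4R+2$. By
Lemma~\ref{l.barrier}, neither $a$ nor $b$ is essential. Step~3 therefore shows
that $a$ meets $b+k$ for some $k\neq0$. Since also $p\in a\cap b$, the two arcs
are linked.
\end{proof}

Two applications of Lemma~\ref{l.net} now transfer the linking from these special
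arcs to arbitrary ones.

\begin{lem}\label{l.block}
There exists $\delta\in(0,\eta]$ with the following property. Let $T\geq1/\delta$
and $m,n\geq T$, and suppose that the sequence is $\delta T$-linear on $[-m,n]$.
Then any two arcs $A,B$ with
\[
|A|_0,\ |B|_0\geq\eta T/3\quad\text{and}\quad|A|_{-m},\ |B|_n\leq\eta T
\]
are linked.
\end{lem}

\begin{proof}
Let $c_4=100(c_0+M(8c_0))$ and $c_5=100(c_4+M(8c_4))$. We write $e=\delta T\geq1$,
$\tau_3=\tau(8c_0)$ and $\tau_4=\tau(8c_4)$. If $\delta$ is small enough in terms
of $K$, then
\[
c_5e\leq\eta T/3\quad\text{and}\quad c_0e+\tau_3+\tau_4\leq T/2\ .
\]
Let $\cA$ be the family of arcs $X$ with $|X|_{-m}\leq\eta T$, and $\cB$ the
family of arcs with $|X|_n\leq\eta T$. Both are closed under taking subarcs. For
$|t|\leq T/2$, \eqref{e.width} shows that $w(F_{t,-m})$ and $w(F_{t,n})$ are at
least $8\eta T>4\eta T+2$. Lemma~\ref{l.barrier} therefore implies:
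\begin{itemize}
\item[$(*)$] Two arcs which both belong to $\cA$, or both to $\cB$, and which
have diameter at most $\eta T$ at a common time $t\in[-T/2,T/2]$, are not linked.
\end{itemize}

Let $t\in\{0,\tau_4\}$. Since $|A|_0\geq c_5e$ we have $|A|_t\geq c_4e$, so there
is a subarc $A^t\subseteq A$ with $|A^t|_t=c_4e$. Lemma~\ref{l.pair}, at the
times $t$ and $t+\tau_3$, gives two linked pairs in $\cA\times\cB$. All four of
these arcs have diameter at most $c_4e$ at time $t$. By Lemma~\ref{l.net}, with
$G=F_{t,t+\tau_3}$ and $r=c_0e$, one of them is linked with $A^t$. We call it
$b^t$. By $(*)$ it is not in $\cA$, so $b^t\in\cB$.

We apply Lemma~\ref{l.net} again, this time to the pairs $(A^0,b^0)$ and
$(A^{\tau_4},b^{\tau_4})$, with $G=F_{0,\tau_4}$ and $r=c_4e$. It shows that a
subarc of $B$ of diameter $c_5e$ is linked with one of these four arcs. All of
them have diameter at most $c_5e$ at time $0$, so $(*)$ excludes $b^0$ and
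$b^{\tau_4}$. Hence $B$ is linked with a subarc of $A$, and thus with $A$.
\end{proof}

From now on $\delta$ denotes the constant from this lemma.

\begin{definition}
Let $N\geq1/\delta$ be an integer. The sequence $(F_t)$ is \emph{$N$-regular} if
it is $\delta T$-linear on $[-3T,3T]$ for all integers $T\geq N$. Whenever $N$ is
given, we write $r=\eta N\geq1$.
\end{definition}

\begin{lem}\label{l.descent}
Suppose the sequence is $N$-regular and $A$ is an arc with $|A|_0\leq r$. If
$|A|_{-m}\leq\eta m/3$ for some $m\geq N$, then $|A|_{-m'}\leq2r/3$ for some
$m'\in[N,2N)$. The same holds for positive times.
\end{lem}

\begin{proof}
Take the least $m\geq N$ with $|A|_{-m}\leq\eta m/3$. It suffices to show that
$m<2N$. Otherwise let $T=\lfloor m/2\rfloor\geq N$. Then $2T\leq m\leq3T$, so
$|A|_{-m}$ and $|A|_0$ are at most $\eta T$. By minimality $|A|_{-T}>\eta T/3$.
We apply Lemma~\ref{l.block} on $[-m,0]$, with the origin of time at $-T$ and
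with $B=A$. It shows that $A$ is essential. But then Lemma~\ref{l.barrier} and
\eqref{e.width} give
\[
38\eta T\ \leq\ w(F_{0,-m})\ \leq\ 2\eta T+2\ ,
\]
which is false since $\eta T\geq1$. The proof for positive times is the same.
\end{proof}

We arrive at the crossing theorem. Its point is that the size $r$ does not depend
on $m$ and $n$.

\begin{thm}\label{t.cross}
Suppose the sequence is $N$-regular and $m,n\geq N$. Then any two arcs $A,B$ with
$|A|_0,|B|_0\geq r$ and $|A|_{-m},|B|_n\leq r$ are linked.
\end{thm}

\begin{proof}
Passing to subarcs, we may assume $|A|_0=|B|_0=r$. If $m\geq3N$, then
$r\leq\eta m/3$, and Lemma~\ref{l.descent} allows us to replace $m$ by an integer
in $[N,2N)$. The same applies to $n$. So we may assume $m,n\leq3N$, and
Lemma~\ref{l.block} applies with $T=N$.
\end{proof}

We call an arc $A$ \emph{unstable} if $|A|_0=r$ and $|A|_{-m}\leq r$ for some
$m\geq N$. Part (b) below says that an unstable arc realises every possible
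future displacement, up to a bounded error.

\begin{cor}\label{c.steer}
Suppose the sequence is $N$-regular.
\begin{enumerate}
\item[(a)] If $|t|\geq N$, then every point lies on an arc $X$ with $|X|_0=r$ and
$|X|_t\leq1$.
\item[(b)] If $A$ is unstable, $n\geq N$ and $d\in D(F_{0,n})$, then there is a
subarc $A'\subseteq A$ with $|A'|_n=r$ such that $|z_n-z-d|\leq4r$ for all
$z\in A'$.
\item[(c)] With $c_6=6\eta+2\lambda$ we have, for all $m,n\geq0$,
\[
D(F_{-m,0})+D(F_{0,n})\ \subseteq\ B_{c_6N}\big(D(F_{-m,n})\big)\ .
\]
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{e.width} with $e=\delta|t|$, we have $w(F_{0,t})\geq18r$ whenever
$|t|\geq N$.

(a) Given $x$, the segment $[x_t,x_t+(1,0)]$ is essential. By
Lemma~\ref{l.barrier} its preimage under $F_{0,t}$ has diameter at least
$18r-3\geq r$. Take a subarc of diameter $r$ containing $x$.

(b) Write $d=x_n-x$. By (a) there is an arc $B\ni x$ with $|B|_0=r$ and
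$|B|_n\leq1$. By Theorem~\ref{t.cross} some point $z'\in A$ lies on an integer
translate of $B$, and hence $|z'_n-z'-d|\leq2r$. As such a point exists for every
$d\in D(F_{0,n})$, we obtain $|A|_n\geq18r-5r\geq r$. Any subarc $A'\ni z'$ with
$|A'|_n=r$ has the required property.

(c) Let $d'=x-x_{-m}$ and $d\in D(F_{0,n})$. If $m,n\geq N$, then (a) with $t=-m$
gives an unstable arc $A\ni x$ on which $|z-z_{-m}-d'|\leq2r$. By (b) there is
$z\in A$ with $|z_n-z_{-m}-d'-d|\leq6r$. If $m<N$, then the distance of $d'+d$ to
$D(F_{-m,n})$ is at most $2\|F_{-m,0}\|\leq2(\lambda+\delta)N$. The case $n<N$ is
analogous.
\end{proof}

\section{Proof of the main results}\label{s.proofs}

We use two standard facts on skew products over a probability preserving
automorphism whose fibre maps are continuous \cite[Sections 1.5 and 1.6]{Ar}.
First, if the fibre is a compact metric space, then the probability measures with
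the given marginal form a compact set. The topology is that of convergence of the
integrals of all functions which are measurable, continuous on each fibre and
have integrable supremum norm. Limit points of Ces\`aro averages of push-forwards
are invariant. Secondly, if the fibre is a Polish space, then every invariant
measurable set with non-empty compact fibres carries an invariant probability
measure with the given marginal.

For a unit vector $u$ we let
\[
\Delta^u_n(\omega)\ =\ \max_{z\in\R^2}\langle F^n_\omega(z)-z,u\rangle\ .
\]

\begin{proof}[\bfseries Proof of Proposition~\ref{p.shape}]
The set $\rho(F)$ is the image of the compact convex set $\cM$ under a continuous
affine map. Since $\Delta^u_{k+n}\leq\Delta^u_k+\Delta^u_n\circ\sigma^k$,
Kingman's theorem shows that $\Delta^u_n/n$ converges a.e.\ and in $L^1$ to a
constant $\Delta(u)$. Clearly $\langle\rho(\mu),u\rangle\leq\Delta(u)$ for all
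$\mu\in\cM$. Conversely, select measurably a point at which the maximum
$\Delta^u_n(\omega)$ is attained, lift $\PP$ to the graph of this selection and
average over the first $n$ iterates of $\Theta$. Any limit point $\mu\in\cM$ of
these averages satisfies $\langle\rho(\mu),u\rangle=\Delta(u)$. So $\Delta$ is
the support function of $\rho(F)$.

For a.e.\ $\omega$ the sets $\conv(D(F^n_\omega))/n$ are uniformly bounded, and
their support functions converge to $\Delta$ on a countable dense set of
directions. Hence they converge to $\rho(F)$. By \eqref{e.hull} the same is true
for $D(F^n_\omega)/n$.
\end{proof}

For the rest of this section we assume that $K=\rho(F)$ has non-empty interior.
Let $\Omega_N$ be the set of all $\omega$ for which the sequence
$F_t=F_{\sigma^t\omega}$ is $N$-regular. These sets are measurable and increase
with $N$. An arc which is unstable for this sequence is called \emph{unstable for
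$\omega$}.

\begin{lem}\label{l.regular}
The union of the sets $\Omega_N$ has full measure.
\end{lem}

\begin{proof}
By Proposition~\ref{p.shape}, for large $L$ the set
\[
E_L=\{\omega\mid d_H(D(F^n_\omega),nK)\leq L+\delta n/10\ \text{ for all }n\geq0\}
\]
has positive measure. If $g\in L^1(\PP)$, then Birkhoff's theorem for $\sigma$
and $\sigma^{-1}$ shows that for a.e.\ $\omega$
\[
\sum_{i=s'}^{s-1}g(\sigma^i\omega)\ =\ (s-s')\int g\,d\PP+o(T)
\qquad\text{uniformly in }-4T\leq s'\leq s\leq4T\ .
\]
Given $-3T\leq s\leq t\leq3T$, let $s'\leq s$ be the last time with
$\sigma^{s'}\omega\in E_L$. Taking $g=1_{E_L}$ gives $s-s'=o(T)$, and then
$g(\omega)=\|F_\omega\|$ gives $\|F_{s',s}\|=o(T)$. Since
$d_H(D(F_{s,t}),D(F_{s',t}))\leq\|F_{s',s}\|$, we obtain
\[
d_H\big(D(F_{s,t}),(t-s)K\big)\ \leq\ L+6\delta T/10+o(T)
\]
uniformly in $s$ and $t$. This is at most $\delta T$ for all large $T$.
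\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t.main}]
\emph{Step 1: Choice of return times.} Fix $N$ such that $\PP(\Omega_N)>0$ and
$r=\eta N\geq6$. Since $v$ is an interior point of $K$, Proposition~\ref{p.shape}
implies that for a.e.\ $\omega$ the convex hull of $D(F^n_\omega)$ eventually
contains $B_{36r}(nv)$. By \eqref{e.hull} there are $n_0\geq N$ and a set
$E\subseteq\Omega_N$ of positive measure such that
\begin{equation}\label{e.target}
B_{36r}(nv)\ \subseteq\ B_r(D(F^n_\omega))\qquad
\text{for all }\omega\in E,\ n\geq n_0\ .
\end{equation}
In order to space out the visits to $E$, let $\Omega'=\Omega\times\Z/n_0\Z$,
$\sigma'(\omega,i)=(\sigma\omega,i+1)$ and $E'=E\times\{0\}$. Let $\PP'$ be an
ergodic component of the product of $\PP$ with the uniform measure, chosen such
that $\PP'(E')>0$. Its marginal on $\Omega$ is $\PP$. For a.e.\
$\omega'=(\omega,i)$, the times $t$ with $(\sigma')^t\omega'\in E'$ form a
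bi-infinite sequence $(t_j)_{j\in\Z}$ with $t_{j+1}-t_j\geq n_0$.

\emph{Step 2: Orbits with a prescribed itinerary.} Fix such an $\omega'$ and any
$\xi\in\{0,1\}^\Z$. Let $e_1=(1,0)$ and $x^j=t_jv+30r\xi_{t_j}e_1$. Suppose that
$A\subseteq B_{6r}(x^j)$ is unstable for $\sigma^{t_j}\omega$. Put
$n=t_{j+1}-t_j$ and $G=F^n_{\sigma^{t_j}\omega}$, and pick $x\in A$. Then
$x^{j+1}-x\in B_{36r}(nv)$, so by \eqref{e.target} this vector lies within $r$ of
some $d\in D(G)$. Corollary~\ref{c.steer}(b) gives a subarc $A'\subseteq A$ with
\[
\diam G(A')=r\quad\text{and}\quad G(A')\subseteq B_{6r}(x^{j+1})\ .
\]
As $\diam A'\leq r$ and $n\geq N$, the arc $G(A')$ is unstable for
$\sigma^{t_{j+1}}\omega$, and the step can be repeated. By
Corollary~\ref{c.steer}(a) we can start at any index $j$. By compactness there is
therefore a point $z\in\R^2$ with
\begin{equation}\label{e.itinerary}
F^{t_j}_\omega(z)\ \in\ B_{6r}(x^j)\qquad\text{for all }j\in\Z\ .
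\end{equation}

\emph{Step 3: The measure.} Let $\hat\PP$ be the product of $\PP'$ with the
$(\frac12,\frac12)$-Bernoulli measure on $\{0,1\}^\Z$. It is ergodic for the
product $\hat\sigma$ of $\sigma'$ with the shift, because the shift is mixing.
Consider the skew product with fibre $\T^2\times\R^2$ given by
\[
\hat\Theta(\omega',\xi,z,\zeta)\ =\
\big(\hat\sigma(\omega',\xi),\ f_\omega(z),\ \zeta+\varphi(\omega,z)-v\big)\ .
\]
The last coordinate of its $t$-th iterate is
$\zeta^{(t)}=\zeta+F^t_\omega(z)-z-tv$. Let $\Lambda$ be the set defined by
\[
|\zeta^{(t_j)}-30r\xi_{t_j}e_1|\ \leq\ 6r\qquad\text{for all }j\in\Z\ .
\]
It is measurable and invariant and has compact fibres. The fibres are non-empty,
as we see by taking $z$ from \eqref{e.itinerary} and $\zeta=z$. So $\Lambda$
carries an invariant probability measure $\nu$ with marginal $\hat\PP$. Since
$\hat\PP$ is ergodic, we may replace $\nu$ by an ergodic component. Its
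projection $\mu$ to $\Omega\times\T^2$ is an ergodic element of $\cM$.

For each of the two coordinates of $\zeta$, take the smallest median of its
conditional distribution under $\nu$ given $(\omega,z)$. This defines
$\Phi(\omega,z)\in\R^2$. As $\Theta$ is invertible and $\nu$ is invariant, the
conditional distribution at $\Theta(\omega,z)$ is the one at $(\omega,z)$
translated by $\varphi(\omega,z)-v$. This proves \eqref{e.cobound}. Birkhoff's
theorem, evaluated along the returns to a set on which $\Phi$ is bounded, now
gives $\rho(\mu)=v$.

\emph{Step 4: Entropy.} On $\Lambda$, the vector $\zeta^{(t_j)}-\zeta^{(t_l)}$
lies within $12r$ of $30r(\xi_{t_j}-\xi_{t_l})e_1$, and it depends only on
$(\omega',z)$. So $(\omega',z)$ determines all differences $\xi_{t_j}-\xi_{t_l}$.
Almost surely both symbols occur among the $\xi_{t_j}$, and then the symbols
themselves are determined. Thus $\chi=\xi_0\cdot1_{E'}(\omega')$ agrees
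$\nu$-a.e.\ with a measurable function of $(\omega',z)$.

Let $\cF'\supseteq\cF$ be the $\sigma$-algebra generated by $\omega'$. Given
$\eps>0$, we can therefore choose a finite partition $\cQ$ of $\T^2$ with
$H_\nu(\chi\mid\cQ\vee\cF')<\eps$. Since $\xi$ is independent of $\omega'$,
\begin{align*}
n\,\PP'(E')\log2\ &=\ H_\nu\big(\chi,\dots,\chi\circ\hat\Theta^{n-1}\mid\cF'\big)\\
&\leq\ H_\nu\Big(\bigvee_{i=0}^{n-1}\hat\Theta^{-i}\cQ\ \Big|\ \cF'\Big)+n\eps
\ \leq\ H_\mu\Big(\bigvee_{i=0}^{n-1}\Theta^{-i}\cQ\ \Big|\ \cF\Big)+n\eps\ .
\end{align*}
Hence $h_\mu\geq\PP'(E')\log2>0$.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{c.main}]
Part (a) follows from Theorem~\ref{t.main} and the convexity of $\rho(F)$. In
(b), every invariant measure projects to the Lebesgue measure on $\T^d$. So the
rotation vectors form the set $\{\alpha\}\times\rho(F)$, where
$\theta\mapsto F_\theta$ is a continuous choice of lifts. By assumption the
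convex set $\rho(F)$ has non-empty interior. Theorem~\ref{t.main} gives a measure
with positive fibre entropy, and hence with positive entropy.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t.dev}]
(a) Let $C(\omega)=c_6\min\{N\mid\omega\in\Omega_N\}$, which is finite a.e.\ by
Lemma~\ref{l.regular}. We fix $u$ and omit it from the notation. Subadditivity
and Corollary~\ref{c.steer}(c), applied at $\sigma^k\omega$, give
\begin{equation}\label{e.additive}
\Delta_k-C\circ\sigma^k\ \leq\ \Delta_{k+n}-\Delta_n\circ\sigma^k\ \leq\ \Delta_k
\qquad\text{for all }k,n\geq0\ .
\end{equation}
The functions $b_n=\Delta_{n+1}-\Delta_n\circ\sigma$ satisfy
$|b_n(\omega)|\leq\|F_\omega\|$. By the Dunford--Pettis theorem, the averages
$\frac1L\sum_{n<L}b_n$ converge weakly in $L^1$ along a subsequence, say to
$\beta$. The middle term of \eqref{e.additive} equals
$\sum_{i<k}b_{n+k-1-i}\circ\sigma^i$. Along the same subsequence, its averages
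over $n<L$ therefore converge weakly to $\sum_{i<k}\beta\circ\sigma^i$. Almost
sure inequalities are preserved by weak limits, so this proves the required
estimate. Dividing it by $k$, along the returns to a set on which $C$ is bounded,
gives $\int\beta\,d\PP=\Delta(u)$.

(b) Suppose that $\rho(\mu)$ is a boundary point. Then
$\langle\rho(\mu),u\rangle=\Delta(u)$ for some unit vector $u$, and
$g=\langle\varphi,u\rangle-\beta_u$ has $\mu$-integral zero. By (a) the Birkhoff
sums $g_k=\sum_{i<k}g\circ\Theta^i$ satisfy $g_k(\omega,z)\leq C(\sigma^k\omega)$.
Hence $\Psi=\sup_{k\geq0}g_k\circ\Theta^{-k}$ satisfies
\[
0\leq\Psi(\omega,z)\leq C(\omega)\quad\text{and}\quad\Psi\circ\Theta-\Psi\geq g\ .
\]
With $\Psi_L=\min\{\Psi,L\}$, the functions $\Psi_L\circ\Theta-\Psi_L$ have
integral zero and are bounded below by $-|g|$. Fatou's lemma gives
$\int(\Psi\circ\Theta-\Psi)\,d\mu\leq0$, so that $\Psi\circ\Theta-\Psi=g$ holds
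$\mu$-a.e. It follows that $g_k(\omega,z)\geq-C(\omega)$ for $\mu$-a.e.\
$(\omega,z)$. Since $g_k$ is continuous in $z$ and $\mu_\omega$ has full support,
this holds for a.e.\ $\omega$ and all $z$. Consequently
\[
w(F^k_\omega)\ \leq\ C(\omega)+C(\sigma^k\omega)\qquad\text{for all }k\geq0\ .
\]
The right side is bounded along a subsequence, whereas the left side tends to
infinity by Proposition~\ref{p.shape}. This is a contradiction.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t.per}]
The group $\cH$ is separable in the uniform metric. By Lemma~\ref{l.regular} and
Poincar\'e recurrence, for a.e.\ $\omega$ there is an $N$ with $\omega\in\Omega_N$
such that infinitely many $n\geq3N$ satisfy $\sigma^n\omega\in\Omega_N$ and
\begin{equation}\label{e.return}
\sup_{z\in\R^2}|F^{-m}_{\sigma^n\omega}(z)-F^{-m}_\omega(z)|\ \leq\ r/6
\qquad\text{for }N\leq m<2N\ .
\end{equation}
Fix such an $n$ and let $G=F^n_\omega$, so that $G^{-1}=F^{-n}_{\sigma^n\omega}$.
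Call an arc $A$ \emph{admissible} if $\diam A=r$ and $\diam G^{-1}(A)\leq r$.
Admissible arcs exist by Corollary~\ref{c.steer}(a), applied at $\sigma^n\omega$.
If $A$ is admissible, then Lemma~\ref{l.descent}, also applied at
$\sigma^n\omega$, gives $m\in[N,2N)$ with
$\diam F^{-m}_{\sigma^n\omega}(A)\leq2r/3$. By \eqref{e.return} the arc $A$ is
unstable for $\omega$.

Let $d\in D(G)$. By Corollary~\ref{c.steer}(b), every admissible arc has a subarc
on which $|G(z)-z-d|\leq4r$ and whose image under $G$ is again admissible.
Repeating this, we obtain a $G$-orbit all of whose forward steps lie in
$B_{4r}(d)$. Hence $\rho(G)$ meets $B_{4r}(d)$. On the other hand
$\rho(G)\subseteq\conv(D(G))$. Together with \eqref{e.hull} this gives
$d_H(\rho(G),D(G))\leq4r+6$. As $r$ does not depend on $n$, the theorem follows
from Proposition~\ref{p.shape}.
\end{proof}

\section{Two families of forced shears}\label{s.examples}

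Following the examples in \cite{LM,MZ2}, consider the shears
\[
H(x,y)=(x+\sin^2\pi y,\ y)\quad\text{and}\quad V(x,y)=(x,\ y+\sin^2\pi x)\ .
\]
If $G$ is a composition of $a$ factors $H$ and $b$ factors $V$ in any order, then
$\conv(D(G))=[0,a]\times[0,b]$, the corners being attained on
$\{0,\frac12\}^2$. Over an arbitrary ergodic base, let $F_\omega=H$ on a set of
measure $p\in(0,1)$ and $F_\omega=V$ elsewhere. Then
$\rho(F)=[0,p]\times[0,1-p]$, and all our results apply.

The same maps show that stationarity is needed for positive entropy. Take the
sequence which, for $j=1,2,\dots$, consists of $j$ copies of $H$ followed by $j$
copies of $V$. Then $D(F_{0,n})/n$ converges to the square $[0,\frac12]^2$.
However, the Lipschitz constants of $H^j$ and $V^j$ are at most $1+\pi j$, so
that of $F_{0,n}$ is at most $\exp(O(\sqrt n\log n))$. The topological entropy of
this sequence is therefore zero.

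Our second family is a variation on an example in \cite[Section 4]{FT}. It shows
that Theorem~\ref{t.per} fails for rotation segments. Let $\alpha$ be irrational
and
\[
G_\pm(x,y)\ =\ (x\pm\sin2\pi y,\ y+\alpha)\ .
\]
Any composition of $n\geq1$ of these maps has the form $(x+\psi(y),y+n\alpha)$,
where $\psi$ has mean zero. Its rotation set is thus the single point
$(0,n\alpha)$. Now let $\sigma$ be the rotation of the circle by $\alpha$, and
let $F_\omega=G_\pm$ according to the sign of $\sin2\pi\omega$. An orbit starting
at height $y=\omega+c$ has mean horizontal speed
\[
\int_0^1\operatorname{sgn}(\sin2\pi s)\,\sin2\pi(s+c)\,ds\ =\
\frac2\pi\cos2\pi c\ .
\]
Hence $\rho(F)=[-2/\pi,2/\pi]\times\{\alpha\}$, whereas all periodic words give
the vector $(0,\alpha)$. In particular, the cocycle generated by $G_+$ and $G_-$
over the full shift has rotation vectors which are not limits of rotation vectors
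of periodic words.

\end{document}
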